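\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\title{Frobenius liftings of cones over abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{COR}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the exact power of $p$ modulo which the Frobenius of a cone over a separably polarized abelian scheme lifts. It follows that, in every characteristic, every finite order of liftability occurs for a normal threefold hypersurface singularity. It also follows that classifying Frobenius liftable hypersurface singularities in all dimensions includes classifying all power series up to coordinate change.
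\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and put $W_n=W_n(k)$. A scheme is \emph{$F$-liftable} if it lifts to $W_2$ along with its Frobenius. For projective varieties this condition is studied in \cite{MS,AWZ}, and for singularities in \cite{Zda}. Kawakami and Takamatsu proved that a normal surface singularity is $F$-liftable exactly when it is $F$-pure, apart from $E_8^1$ in characteristic $5$ \cite{KT24,KT26a}. They also proved that, among normal isolated complete intersections of dimension at least three, only regular points and threefold ordinary double points are $F$-liftable \cite{KT26b}.

These results suggest two questions. Can $F$-liftable normal singularities be listed in higher dimensions? Does liftability of Frobenius modulo $p^2$, or modulo some fixed higher power of $p$, imply liftability modulo all powers? On the resolution of a cusp, the group shown to vanish in \cite{KT26a} contains the obstructions at every level (see Lemma \ref{lem:torsor}).

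We answer both questions negatively by solving the lifting problem, at all levels, for families of simple elliptic singularities and their higher-dimensional analogues. Let $B=k[[t_1,\dots,t_r]]$, with maximal ideal $\n$. Let $A$ be an abelian scheme over $B$ of positive relative dimension, with closed fibre $A_0$. Let $L$ be an ample line bundle on $A$ whose polarization $\phi_L\colon A\to A^\vee$ is \'etale. The \emph{completed cone} is the normal singularity
\[
X=\Spec\prod_{m\geq 0}H^0(A,L^m).
\]

\begin{theo}\label{thm:main}
For every $n\geq 2$, the following are equivalent.
\begin{enumerate}
\item $X$ lifts to $W_n$ together with its Frobenius.
\item $A$ lifts to $W_n$ together with its Frobenius.
\item $A_0$ is ordinary, and $B$ has a regular system of parameters $s_1,\dots,s_r$ such that every Serre--Tate parameter of $A$ has the form
\[
(1+s_1)^{a_1}\cdots(1+s_r)^{a_r}\,u^{p^{n-1}}\qquad(a_i\in\Z,\ u\in 1+\n).
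\]
\end{enumerate}
\end{theo}

In (1) and (2), the lifting is not assumed to respect the grading or the map to $\Spec B$.

For an explicit case, fix $c\in k^\times$ such that $1728+c^{-1}$ is a nonzero ordinary $j$-invariant. For $h\in\n$, set
\[
X_h=\Spec B[[x,y,z]]\big/\big(y^2+xyz-x^3+(c+h)(36xz^4+z^6)\big).
\]
This is a normal log canonical hypersurface singularity of dimension $r+2$.

\begin{COR}\label{cor:levels}
Write $0\neq h=h_0^{p^e}$, where $h_0$ is not a $p$-th power. Then $X_h$ lifts to $W_n$ together with its Frobenius if and only if
\[
n\leq e+1\qquad\text{or}\qquad h_0\notin\n^2.
\]
In particular, for every $p$ and every $n\geq1$, there is a normal threefold hypersurface singularity whose Frobenius lifts to $W_n$ but not to $W_{n+1}$.
\end{COR}

\begin{COR}\label{cor:wild}
The singularity $X_{h^p}$ is $F$-liftable for every $h\in\n$. Moreover, $X_{h^p}\cong X_{h'^p}$ over $k$ if and only if a $k$-automorphism of $B$ takes $h$ to $h'$.
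\end{COR}

Thus a list of the $F$-liftable normal hypersurface singularities of dimension $r+2$ would contain a list of all function germs in $r$ variables.

These liftings exist because $p$-th powers lift canonically. The same fact bears on a global question. Terentiuk asks whether a smooth projective variety over $\F_p$ that lifts to $\Z/p^2$ with some \emph{power} of Frobenius is, after a finite \'etale cover, a toric fibration over its Albanese variety \cite[Question 5.44]{Ter}. We understand toric fibrations as in \cite{AWZ}, where an action of a torus over the base is part of the definition.

\begin{theo}\label{thm:power}
For every $p$, there is a smooth projective surface over $\F_p$ that lifts to $\Z/p^2$ together with $F^4$, and none of whose finite \'etale covers is a toric fibration over its Albanese variety.
\end{theo}

The tools are classical. The obstruction theory is due to Nori and Srinivas \cite[Appendix]{MS}, and its logarithmic form modulo $p^2$ is in \cite{AWZ}. The link between Frobenius liftings and multiplicative coordinates goes back to \cite{Del,Katz,Moc}. Canonical lifts in families, which explain why Frobenius pullbacks of ordinary families lift, were constructed by Borger and Gurney \cite{BG}. The main point here is the converse at finite level, for arbitrary liftings of the singularity.

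This note falls short of a classification in dimension three. The examples in the two corollaries are non-isolated, and we do not decide either question for isolated singularities. Also, the surface in Theorem \ref{thm:power} is a $\PP^1$-bundle, so it does not settle the weaker version of Terentiuk's question that asks only for toric fibres.

\section{Preliminaries}

\subsection{Notation and terminology}
We write $F$ for the absolute Frobenius. If $Y$ is a regular $F$-finite $k$-scheme, its cotangent complex is the finite locally free sheaf $\Omega^1_Y$, and $Y$ locally has a finite $p$-basis. Deformation theory and the Cartier isomorphism therefore work as they do for smooth varieties. We identify $B\Omega^1_Y$ with $F_*\sO_Y/\sO_Y$.

\begin{defn}
A \emph{Frobenius lifting over $W_n$} of a $k$-scheme $Y$ is a flat lifting $Y_n$ over $W_n$ with a lift $F_n\colon Y_n\to Y_n$ of $F$ lying over the Frobenius of $W_n$. For a pair $(Y,E)$, with $E$ an effective Cartier divisor, we also require a relative Cartier divisor $E_n$ lifting $E$ such that $F_n^*E_n=pE_n$.
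\end{defn}

Suppose that $Y$ is regular and $F$-finite and has a Frobenius lifting over $W_2$. Write $F_2^*\tilde b=\tilde b^p+p\,\delta(\tilde b)$. The formula
\begin{equation}\label{eq:xi}
\xi(a\,db)=a^p\big(b^{p-1}db+d\delta(\tilde b)\big)
\end{equation}
defines a map $\xi\colon\Omega^1_Y\to F_*\Omega^1_Y$. Its top exterior power splits the Cartier operator on top forms, so $Y$ is globally $F$-split \cite{MS,AWZ}.

\subsection{Extending Frobenius liftings}

\begin{lem}[{cf.~\cite[Appendix]{MS}}]\label{lem:torsor}
Let $Y$ be regular and $F$-finite, and let $E$ be a regular divisor, possibly empty. Fix a Frobenius lifting of $(Y,E)$ over $W_n$. Its extensions to $W_{n+1}$ have no nontrivial automorphisms, and their isomorphism classes form a torsor under the sheaf
\[
\mathcal G\coloneqq\sHom\big(\Omega^1_Y(\log E),B\Omega^1_Y\big).
\]
\end{lem}

\begin{proof}
Work on an affine open set where $E=\{x=0\}$ and $dx$ is part of a basis of $\Omega^1_Y$. (Away from $E$, omit the conditions on $x$.) A lifting of $(Y_n,E_n)$ exists and is unique up to isomorphism. Its automorphisms are the maps $1+p^nD$ with $D\in\sHom(\Omega^1_Y(\log E),\sO_Y)$.

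The morphism $F_n$ lifts, and two lifts differ by $p^n$ times a derivation into $F_*\sO_Y$. Since $dx$ is part of a basis, we can choose the lift so that it sends a local equation of $E_{n+1}$ to a unit times its $p$-th power. The lifts with this property form a torsor under $\sHom(\Omega^1_Y(\log E),F_*\sO_Y)$.

A derivation kills $p$-th powers, so conjugation by $1+p^nD$ changes a lift by $b\mapsto\pm p^n(Db)^p$. Automorphisms thus act freely, through the inclusion $\sO_Y\subset F_*\sO_Y$. Passing to the quotient gives the assertion.
\end{proof}

\subsection{Serre--Tate parameters}
Let $A_0$ be an ordinary abelian variety over $k$, and let $(C,\mathfrak m)$ be a complete Noetherian local ring with residue field $k$. We use the following theorem.

\begin{thm}[{\cite[Theorem 2.1]{Katz}}]\label{thm:ST}
Formal deformations of $A_0$ over $C$ correspond, functorially in $C$, to $\Z_p$-bilinear maps
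\[
q\colon T_pA_0(k)\times T_pA_0^\vee(k)\to 1+\mathfrak m.
\]
The dual deformation corresponds to the transpose of $q$. A homomorphism $\alpha\colon A_0\to A_0'$ lifts to the deformations given by $q$ and $q'$ if and only if $q(x,\alpha^\vee y)=q'(\alpha x,y)$ for all $x,y$. Such a lift is unique.
\end{thm}

The values of $q$ are the \emph{Serre--Tate parameters}. Let $\sigma$ be a Frobenius lift on $C$, and let $\mathcal A$ be a deformation of $A_0$. The dual of Frobenius is Verschiebung, so the theorem gives (cf.~\cite[\S4.1]{Katz})
\begin{equation}\label{eq:ST}
\text{the relative Frobenius lifts to }\mathcal A\to\sigma^*\mathcal A
\iff \sigma(q(x,y))=q(x,y)^p\ \text{ for all }x,y.
\end{equation}

\section{Proof of the main theorem}

\begin{conv}
Let $B$, $A$, $L$ and $X$ be as in the introduction, and put $R=\bigoplus_{m\geq0}H^0(A,L^m)$. Let $\pi\colon Y\to X$ be the base change of the contraction
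\[
\Spec_A\bigoplus_{m\geq 0}L^m\to\Spec R.
\]
Since $R$ is excellent, $X$ is normal and $Y$ is regular. Both are $F$-finite. The zero section $E\subset Y$ is isomorphic to $A$, with $\sO_E(-E)\cong L$. The map $\pi$ identifies $U\coloneqq Y\setminus E$ with the complement of $\Spec B$ in $X$.
\end{conv}

We first pass from the singularity to the exceptional divisor.

\begin{lem}\label{lem:negativity}
With $\mathcal G$ as in Lemma \ref{lem:torsor}, we have $H^0_E(Y,\mathcal G)=H^1_E(Y,\mathcal G)=0$.
\end{lem}

\begin{proof}
The first group vanishes because $\mathcal G$ is locally free. Put
\[
\mathcal H=\sHom\big(F^*\Omega^1_Y(\log E),\Omega^1_Y(\log E)\big).
\]
By the Cartier isomorphism, $F_*\Omega^1_Y(\log E)/B\Omega^1_Y$ is an extension of a subsheaf of $F_*\Omega^2_Y(\log E)$ by $\Omega^1_Y(\log E)$. It is therefore torsion-free. So $\mathcal G\subset F_*\mathcal H$ has torsion-free cokernel, and $H^1_E(Y,\mathcal G)$ injects into
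\[
H^1_E(Y,\mathcal H)=\varinjlim_m H^0\big(Y,\mathcal H(mE)/\mathcal H\big).
\]
It is enough to show that $H^0(A,\mathcal H|_E\otimes L^{-m})=0$ for $m\geq1$. Consider the exact sequences
\begin{gather*}
0\to\Omega^1_A\to\Omega^1_Y(\log E)|_E\to\sO_A\to0,\\
0\to\Omega^1_B\otimes_B\sO_A\to\Omega^1_A\to\Omega^1_{A/B}\to0.
\end{gather*}
The outer terms of the second are free. Hence $\Omega^1_Y(\log E)|_E$, and with it $\mathcal H|_E$, is an iterated extension of copies of $\sO_A$. Finally $H^0(A,L^{-m})=0$, because $A$ has positive relative dimension.
\end{proof}

\begin{prop}\label{prop:ascend}
If $X$ has a Frobenius lifting over $W_n$, then so does $A$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:negativity}, restriction from $Y$ to $U$ is bijective on $H^0(\mathcal G)$ and injective on $H^1(\mathcal G)$. Hence a section over $U$ of any $\mathcal G$-torsor on $Y$ extends to $Y$.

Restrict the given lifting to $U$. By Lemma \ref{lem:torsor} and induction on $j\leq n$, its reduction over $W_j$ extends to a Frobenius lifting of $(Y,E)$. Since $F_n^*E_n=pE_n$, the ideal of $E_n$ is stable under $F_n^*$. Thus $E_n$ is a Frobenius lifting of $E\cong A$.
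\end{proof}

Next we recover the base.

\begin{prop}\label{prop:base}
Let $(A_n,F_n)$ be a Frobenius lifting of $A$ over $W_n$, with $n\geq2$. Put $B_n=H^0(A_n,\sO_{A_n})$, and let $\sigma$ be its endomorphism induced by $F_n$. Then $(B_n,\sigma)$ is a Frobenius lifting of $B$, and $A_0$ is ordinary. Every Serre--Tate parameter of $A$ has a lift $\tilde q\in B_n$ with $\sigma(\tilde q)=\tilde q^{\,p}$.
\end{prop}

\begin{proof}
For $1\leq j\leq n$, let $A_j$ be the reduction over $W_j$, and put $B_j=H^0(A_j,\sO_{A_j})$. We show by induction that $B_j$ is a flat lifting of $B=B_1$. The sequence
\[
0\to\sO_A\xrightarrow{p^j}\sO_{A_{j+1}}\to\sO_{A_j}\to0
\]
has a connecting map $\partial\colon B_j\to H^1(A,\sO_A)$. It is a derivation, and it satisfies $\partial\circ\sigma=F\circ\partial$. For $b\in B_j$, write $\sigma(b)=b^p+pb'$. Then
\[
F(\partial b)=\partial(b^p)+p\,\partial b'=0.
\]
Since $A$ is globally $F$-split, $F$ is injective on $H^1(A,\sO_A)$, and so $\partial=0$. Therefore $B_{j+1}\to B_j$ is surjective with kernel $p^jB_{j+1}\cong B$. This completes the induction.

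It follows that $B_n\cong W_n[[t_1,\dots,t_r]]$. Both $A_n$ and $B_n$ are flat over $W_n$, and $A$ is smooth and proper over $B$. Hence $A_n$ is smooth and proper over $B_n$.

In $B_2$, write $\sigma(t_i)=t_i^p+pa_i$, and choose $c_i\in k$ with $c_i^p=a_i(0)$. The ideal generated by the elements $t_i-pc_i$ is stable under $\sigma$. The fibre of $A_2$ over it is a Frobenius lifting of $A_0$. So $A_0$ is globally $F$-split, hence ordinary.

Lift the zero section to $A_n$. By \cite[Proposition 6.15]{GIT}, the formal completion of $A_n$ along $A_0$ is then a formal abelian scheme. The $B_n$-morphism $A_n\to\sigma^*A_n$ induced by $F_n$ lifts the relative Frobenius. After a translation that is trivial modulo $p$, it preserves the zero section, and it is then a homomorphism by rigidity. The last assertion now follows from \eqref{eq:ST}.
\end{proof}

We now solve the equation $\sigma(\tilde u)=\tilde u^p$ modulo $p^n$.

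\begin{lem}\label{lem:units}
Let $\sigma$ be a Frobenius lift on $B_n=W_n[[t_1,\dots,t_r]]$, with $n\geq2$. For $1\leq j\leq n$, let $G_j\subset1+\n$ be the group of elements having a lift $\tilde u\in B_n/p^j$ with $\sigma(\tilde u)=\tilde u^p$.
\begin{enumerate}
\item If $u_1,\dots,u_m\in G_2$ are linearly independent in the $\F_p$-vector space $(1+\n)/(1+\n)^p$, then $u_1-1,\dots,u_m-1$ are part of a regular system of parameters.
\item If $j\geq2$, $v\in1+\n$ and $v^p\in G_j$, then $v\in G_{j-1}$.
\item There is a regular system of parameters $s_1,\dots,s_r$ such that
\[
G_j\subset\langle1+s_1,\dots,1+s_r\rangle\cdot(1+\n)^{p^{j-1}}\qquad(1\leq j\leq n).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The forms $\omega_i=d\log u_i$ are linearly independent over $\F_p$. By \eqref{eq:xi}, they are fixed by the $p$-linear map $\xi$. Suppose that $\omega=\sum c_i\omega_i\in\n\Omega^1_B$, with $c_i\in k$ not all zero. Choose such a relation with the fewest nonzero terms, and normalize one coefficient to be $1$. Applying $\xi$ and subtracting shows that all $c_i$ lie in $\F_p$. Then
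\[
\omega=\xi^e(\omega)\in\n^{p^e}\Omega^1_B
\]
for every $e$, so $\omega=0$. This is a contradiction.

(2) Since $G_1=1+\n$, we may assume that $j\geq3$. Work in $B_n/p^j$. Let $\tilde u$ be a lift of $v^p$ with $\sigma(\tilde u)=\tilde u^p$. Choose a lift $\tilde v$ of $v$, and write $\tilde u=\tilde v^p(1+pa)$. Modulo $p^2$ we have $\sigma(\tilde v^p)\equiv\tilde v^{p^2}$ and $(1+pa)^p\equiv1$. It follows that $\sigma(a)\equiv0$ modulo $p$. As $B$ is reduced, $a=pa'$ for some $a'$.

Consider the polynomial
\[
P(T)=\frac{(1+pT)^p-1}{p^2}\in\Z[T].
\]
It lies in $T(1+p\Z[T])$ if $p$ is odd, and equals $T(1+T)$ if $p=2$. Its derivative is $1$ modulo $p$. Since $k$ is algebraically closed, Hensel's lemma gives $w$ with $P(w)=a'$. Replacing $\tilde v$ by $\tilde v(1+pw)$, we obtain $\tilde u=\tilde v^p$.

Now write $\sigma(\tilde v)=\tilde v^p(1+pb)$. Then $(1+pb)^p=1$, so $P(b)\equiv0$ modulo $p^{j-2}$. If $p$ is odd, this gives $pb\equiv0$ modulo $p^{j-1}$, as required. If $p=2$, one of $b$ and $1+b$ is a unit, and so $\sigma(\tilde v)\equiv\pm\tilde v^2$ modulo $2^{j-1}$. When the sign is negative, we use the lift $-\tilde v$ instead.

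(3) Let $\overline G_j$ be the image of $G_j$ in $(1+\n)/(1+\n)^p$. By (1), the spaces $\overline G_n\subset\dots\subset\overline G_2$ have dimension at most $r$. Choose $u_1,u_2,\dots$ so that, for each $j\geq2$, the first $\dim\overline G_j$ of them lie in $G_j$ and give a basis of $\overline G_j$. By (1), the elements $s_i=u_i-1$ extend to a regular system of parameters.

We prove the inclusion by induction on $j$. It is trivial for $j=1$. For $j\geq2$, any $u\in G_j$ can be written as
\[
u=v^p\prod_{i\leq\dim\overline G_j}u_i^{a_i}.
\]
Then $v^p\in G_j$, so $v\in G_{j-1}$ by (2). We apply the induction hypothesis to $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (1)$\Rightarrow$(2) is Proposition \ref{prop:ascend}. The implication (2)$\Rightarrow$(3) follows from Proposition \ref{prop:base} and Lemma \ref{lem:units}(3). Assume (3). We construct a lifting of $X$ in three steps.

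\emph{Step 1: the abelian scheme.} Put $B_n=W_n[[s_1,\dots,s_r]]$, with $\sigma(1+s_i)=(1+s_i)^p$. For any $\tilde u\in B_n$, the congruence $\sigma(\tilde u)\equiv\tilde u^p$ modulo $p$ implies
\[
\sigma\big(\tilde u^{p^{n-1}}\big)=\tilde u^{p^n}.
\]
Let $\Lambda\subset1+\n$ be the $\Z_p$-span of the Serre--Tate parameters. It is finitely generated and torsion-free, hence free. All its elements have the form given in (3). So each element of a basis has a lift $\tilde\lambda$ with $\sigma(\tilde\lambda)=\tilde\lambda^p$. Extend this choice $\Z_p$-linearly to $\Lambda$, and compose it with $q$. We obtain a bilinear lift $\tilde q$ of $q$ with $\sigma(\tilde q)=\tilde q^{\,p}$, and $\tilde q$ satisfies every linear relation that $q$ does.

By Theorem \ref{thm:ST}, $\tilde q$ defines a formal lifting of $A$ to which $\phi_L$ lifts. Being polarized, it algebraizes to an abelian scheme $A_n$ over $B_n$. By \eqref{eq:ST}, the relative Frobenius of $A$ lifts to a homomorphism $\psi\colon A_n\to\sigma^*A_n$.

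\emph{Step 2: the line bundle.} The line bundles inducing the lifted polarization are parametrized by a torsor under $A_n^\vee$ \cite[\S1]{DP}. This torsor is smooth over $B_n$, so $L$ lifts to a line bundle $L_n$ on $A_n$. The bundle
\[
N=\psi^*\sigma^*L_n\otimes L_n^{-p}
\]
is trivial modulo $p$. It is therefore a point of $A_n^\vee(B_n)$ reducing to zero. The homomorphism
\[
\psi^\vee\circ\phi_{\sigma^*L_n}\colon\sigma^*A_n\to A_n^\vee
\]
is \'etale, because $\psi^\vee$ lifts the Verschiebung of an ordinary abelian scheme and $\phi_L$ is \'etale. Hence $N^{-1}$ is the image of a section $a$ that reduces to zero.

Let $\Phi\colon A_n\to A_n$ be the composite of $\psi$, translation by $a$, and the projection $\sigma^*A_n\to A_n$. Then $\Phi$ lifts $F$, and $\Phi^*L_n\cong L_n^p$. After multiplying this isomorphism by a unit of $B_n$, we may assume that it lifts the canonical isomorphism $F^*L\cong L^p$.

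\emph{Step 3: the cone.} Ample line bundles on abelian varieties have no higher cohomology, and $H^0(A_n,\sO_{A_n})=B_n$. So for every $m\geq0$, the $B_n$-module $H^0(A_n,L_n^m)$ is finite free and reduces to $H^0(A,L^m)$. Thus $\prod_{m\geq0}H^0(A_n,L_n^m)$ is a flat lifting of the ring of $X$. The maps
\[
\Phi^*\colon H^0(A_n,L_n^m)\to H^0(A_n,L_n^{pm})
\]
define a lift of Frobenius on it.
\end{proof}

\section{Hypersurface singularities}

For $h\in\n$, let $A$ be the elliptic curve
\[
y^2+xy=x^3-(c+h)(36x+1)
\]
over $B$. Its $j$-invariant is $1728+(c+h)^{-1}$ \cite[proof of III.1.4]{Sil}. Let $L$ be the line bundle of the zero section. Then $\phi_L$ is an isomorphism, and the completed cone is $X_h$, where $z,x,y$ have degrees $1,2,3$. Since $K_Y+E\sim0$ and $E$ is regular, $X_h$ is log canonical.

The closed fibre $A_0$ is ordinary and has automorphism group $\{\pm1\}$. Hence $j-j(A_0)$ is a coordinate on its universal deformation space \cite[\S8.2]{KM}. So is $q-1$, where $q$ now denotes the Serre--Tate parameter at a pair of generators of the Tate modules. Consequently there is a series $\gamma\in Tk[[T]]$, with nonzero linear term, such that the parameter of $A$ is $q=1+\gamma(h)$.

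\begin{proof}[Proof of Corollary \ref{cor:levels}]
We may assume that $n\geq2$. Taking $p^e$-th roots of the coefficients of $\gamma$, we can write
\[
q=v^{p^e},\qquad v=1+\gamma_0(h_0),
\]
where $\gamma_0$ also has nonzero linear term. If $n\leq e+1$, then $q$ is a $p^{n-1}$-th power. If $h_0\notin\n^2$, we can take $s_1=v-1$. In both cases condition (3) of Theorem \ref{thm:main} holds.

Conversely, suppose that $n\geq e+2$ and
\[
v^{p^e}=\prod_i(1+s_i)^{a_i}\,u^{p^{n-1}}.
\]
If $e\geq1$, applying $d\log$ shows that $p$ divides every $a_i$, and we can extract a $p$-th root. After doing this $e$ times, we find
\[
d\log v=\sum_i b_i\,d\log(1+s_i),\qquad b_i\in\F_p.
\]
The left side is a unit times $dh_0$, which is nonzero because $h_0$ is not a $p$-th power. So some $b_i$ is nonzero, and $dh_0$ does not vanish at the closed point. This means that $h_0\notin\n^2$.

For the last assertion, take $r=1$ and $h=t^{(p+1)p^{n-1}}$.
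\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wild}]
The parameter $1+\gamma(h^p)$ is a $p$-th power, so $X_{h^p}$ is $F$-liftable by Theorem \ref{thm:main}. An automorphism of $B$ taking $h$ to $h'$ clearly gives an isomorphism $X_{h^p}\cong X_{h'^p}$.

Conversely, take such an isomorphism. The reduced singular locus of each side is $\{x=y=z=0\}=\Spec B$, so we obtain a $k$-automorphism $\alpha$ of $B$. Localize at the generic point of the singular locus. This gives a normal surface singularity with residue field $K=\operatorname{Frac}B$. The localization of $\pi$ is its minimal resolution, since the only exceptional curve is the genus one curve $A_K$. The isomorphism therefore identifies the two exceptional curves, compatibly with $\alpha$. Comparing their $j$-invariants gives $\alpha(h)^p=h'^p$, so $\alpha(h)=h'$.
\end{proof}

\section{Lifting a power of Frobenius}

\begin{proof}[Proof of Theorem \ref{thm:power}]
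Choose an elliptic curve $C$ over $\F_p$ whose Frobenius has trace zero \cite[Theorem 4.1]{Wat}. It is supersingular and satisfies $F_C^2=[-p]$, so $F_C^4=[p^2]$. Lift it to an elliptic curve $\widetilde C$ over $\Z/p^2$. Let $\widetilde{\mathcal V}$ be the extension of $\sO$ by $\sO$ given by a generator of $H^1(\widetilde C,\sO)$. Put $\widetilde Z=\PP(\widetilde{\mathcal V})$, and write $\mathcal V$ and $\rho\colon Z\to C$ for the reductions modulo $p$.

Since $C$ is supersingular, $F_C^*\mathcal V$ is trivial. A basis gives sections $z_0,z_1$ generating $\sO_Z(p)$. In the induced basis of $F_C^{4*}\mathcal V$, the morphism $F_Z^4$ is the morphism over $[p^2]$ defined by the quotient
\[
\big(z_0^{p^3},z_1^{p^3}\big)\colon\ \rho^*[p^2]^*\mathcal V=\sO_Z^{\oplus2}\longrightarrow\sO_Z(p^4).
\]
The map $[p^2]^*$ acts on $H^1(\widetilde C,\sO)$ as $p^2=0$. Hence $[p^2]^*\widetilde{\mathcal V}$ is trivial, and our basis lifts to it. The $p^3$-th powers of local lifts of $z_i$ do not depend on the choice of lifts, so they glue to sections of $\sO_{\widetilde Z}(p^4)$. These sections generate, and they define a morphism $\widetilde Z\to\widetilde Z$ lifting $F_Z^4$.

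Now work over $\overline{\F}_p$. Every connected finite \'etale cover of $Z$ has the form $\PP(\mathcal V|_{C'})$ for an \'etale cover $C'\to C$, and its Albanese map is the projection to $C'$. The degree of $C'\to C$ is prime to $p$, because $C$ is supersingular. So $\mathcal V|_{C'}$ is still a nonsplit extension of $\sO$ by $\sO$, and is therefore indecomposable.

Suppose that $\PP(\mathcal V|_{C'})\to C'$ is a toric fibration. The fixed locus of the torus is then finite \'etale of degree two over $C'$. After a further \'etale cover it becomes two disjoint sections, and these decompose the bundle. This contradicts the previous paragraph.
\end{proof}

\end{document}
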